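\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\textnormal{d}}
\newcommand{\MMD}{\textnormal{MMD}}
\newcommand{\Id}{\textnormal{Id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A Note on Kernel Regularity and Early Warning\\ of Critical Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading-order behaviour of the sliding-window maximum mean discrepancy (MMD) along one sample path of a nonlinear fast-slow stochastic system approaching a fold, transcritical, pitchfork or Hopf bifurcation. The number of fast variables is arbitrary. For smooth kernels we prove a pathwise formula with uniform error bounds, in place of the formal planar approximation of Hamzi, Kuehn and Mohamed. It yields necessary and sufficient conditions on the noise and window exponents for an early warning. In particular, no window serves both a pitchfork and a Hopf point. We then show that kernels with a cusp, such as the Laplace kernel, remove this obstruction. After differencing the data, they give a warning at all four bifurcations with one window, for noise as small as any power of the time scale ratio. Suitably normalized, they measure the recovery rate up to a universal constant.
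\end{abstract}

\section{Introduction}

A system that drifts slowly towards a bifurcation recovers more and more slowly from perturbations. Noise makes this visible in a time series before the transition takes place~\cite{Scheffer,Wiesenfeld}. For fast-slow stochastic ordinary differential equations (SODEs), the concentration of sample paths~\cite{BerglundGentz} and the scaling of the covariance~\cite{Kuehn} are well understood. Hamzi, Kuehn and Mohamed~\cite{HKM} asked whether the maximum mean discrepancy (MMD)~\cite{Gretton} between two sliding windows also provides a warning sign. For one fast variable, they replaced each window by the stationary Gaussian law of a frozen linearization and formally computed the MMD between these laws. They concluded that the MMD detects the jump well but announces it only under restrictive conditions. Three questions remain:

\begin{itemize}
\item \emph{Validity:} What is the leading order of the MMD that is actually computed, from one correlated path of the nonlinear system?
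\item \emph{Sharp conditions:} For which bifurcations, noise levels and windows does it give a warning?
\item \emph{Choice of kernel:} Can the restrictions be lifted by using other kernels?
\end{itemize}

Related work concerns other indicators or stationary data. Window lengths for variance and autocorrelation are derived in an Ornstein--Uhlenbeck (OU) approximation in~\cite{Ditlevsen}, and power spectra are used to tell bifurcations apart in~\cite{Bury}. Chang, Tang and Wang~\cite{Chang} find a universal law for the Fisher--Rao speed of the quasi-stationary Gaussian distribution. Chekroun and Lucarini~\cite{Chekroun} show for invariant statistics that a closing spectral gap can be invisible to a given observable. The MMD has been studied for mixing data~\cite{Chen,Solowjow} and used to locate changes of attractors~\cite{Agnostic}. To our knowledge, \cite{HKM} is still the closest work on the three questions.

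We answer all three for systems with additive noise in the fast variables, which is the noise setting of the calculation in~\cite{HKM}. The main idea is that the sampling error of the windows, which a comparison of stationary laws discards, is itself a warning sign. For a smooth kernel the MMD is the norm of a drift term plus a filtered OU process (Theorem~\ref{thm:smooth}), and the change of the variance does not enter at leading order. This gives an exact list of the regimes with a warning (Theorem~\ref{thm:criteria}). At a fold, every window that is long on the fast time scale works. At a Hopf point, none of these windows works. For a kernel with a cusp the sampling error obeys a different law, which diverges at all the bifurcations considered (Theorems~\ref{thm:cusp} and~\ref{thm:all}).

Sections~\ref{sec:fs} and~\ref{sec:kernel} fix the class of systems and the statistics. Section~\ref{sec:main} contains the theorems and their proofs. Section~\ref{sec:models} treats sampled data and evaluates the formulas for two models from~\cite{HKM}.

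\section{Fast-Slow Systems near a Bifurcation}
\label{sec:fs}

On the slow time scale we consider
\begin{equation}
\label{eq:fs}
\eps\dd x=f(x,y)\dd s+\sigma\sqrt\eps\,F\dd W,\qquad \dd y=g(x,y)\dd s,
\end{equation}
where $x\in\R^m$, $y\in\R$, the maps $f,g$ are $C^\infty$, $F$ is an invertible matrix and $W$ is a two-sided Brownian motion in $\R^m$. The bifurcation is at the origin and $g(0,0)<0$. For $0<y\le y_0$ let $x_*(y)$ be a branch of zeros of $f$ with $x_*(0)=0$, and put $A(y)=\textnormal{D}_xf(x_*(y),y)$. We assume one of the following standard situations~\cite{Kuznetsov}, with some $a_1>0$.

\begin{itemize}
\item[(B1)] \emph{Fold:} $x_*$ is a smooth function of $\sqrt y$ with nonzero derivative at $0$, and $A$ has a simple eigenvalue $-a(y)$ with $a\sim a_1\sqrt y$.
\item[(B2)] \emph{Transcritical or pitchfork:} $x_*$ is smooth up to $y=0$, and $A$ has a simple eigenvalue $-a(y)$ with $a\sim a_1y$.
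\item[(B3)] \emph{Hopf:} $x_*$ is smooth up to $y=0$, and $A$ has simple eigenvalues $-a(y)\pm i\omega_*(y)$ with $a\sim a_1y$ and $\omega_0:=\omega_*(0)>0$.
\end{itemize}

The remaining eigenvalues of $A(0)$ have negative real part. We set $\omega_*=0$ in (B1) and (B2). In (B2) and (B3) the branch is assumed to be either \emph{moving}, $x_*'(0)\ne0$, or \emph{flat}, $x_*\equiv0$. The number $y_0$ is fixed and small, and the path starts at $(x_*(y_0),y_0)$.

The equilibrium travels with velocity $u(y)=x_*'(y)g(x_*(y),y)$. Let $v=y^{-1/2}$ at a fold, $v=1$ on a moving branch and $v=0$ on a flat one. Let $b=a$ in (B1) and (B2), and $b=1$ in (B3), so that $a\le b\le1$. With constants in $\lesssim$ and $\asymp$ independent of $y$ and of the small parameters, we have
\begin{equation}
\label{eq:coeff}
|u|\asymp|x_*'|\asymp v\lesssim a/y,\qquad |u'|\lesssim v/y,\qquad |A'|\lesssim a/y,\qquad |A^{-1}|\asymp1/b .
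\end{equation}
There is a basis $S(y)$, smooth in $\sqrt y$ in (B1) and in $y$ otherwise, in which $A$ is block diagonal. The critical block is $-a$, or $-a\,\Id$ plus $\omega_*$ times the rotation by $\pi/2$. The other block can be taken to have uniformly negative definite symmetric part. With $P=(SS^\top)^{-1}$ it follows that
\begin{equation}
\label{eq:semigroup}
|e^{A\tau}|\lesssim e^{-a\tau},\qquad \int_0^\infty|Ae^{A\tau}|\dd\tau\lesssim \frac ba,\qquad \xi^\top PA\xi\le-a\,\xi^\top P\xi,\qquad |P'|\lesssim \frac ay .
\end{equation}

\section{Kernels and Sliding Windows}
\label{sec:kernel}

Let $K$ be a positive definite kernel with feature map $\Phi(x)=K(x,\cdot)$ into its reproducing kernel Hilbert space $\cH$. We compare two windows of length $h$ that are shifted by $\lambda h$, where $\lambda\in(0,1]$ is fixed. The MMD between their empirical distributions is
\[
\MMD(s)=\Big\|\int w(t-s)\Phi(x_t)\dd t\Big\|_\cH,\qquad w=\frac1h\big(1_{[-h,0]}-1_{[-h-\lambda h,-\lambda h]}\big).
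\]
We have $\int w=0$, $\int tw(t)\dd t=\lambda h$ and $\int w^2=2\lambda/h$. The Fourier transform of $w$ satisfies
\[
|\hat w(\omega)|^2=\Psi(h\omega),\qquad \Psi(z)=16z^{-2}\sin^2(z/2)\sin^2(\lambda z/2).
\]
Put $D(x,z)=\frac12\|\Phi(x)-\Phi(z)\|_\cH^2$. Since $\int w=0$,
\begin{equation}
\label{eq:double}
\MMD(s)^2=-\iint w(t-s)w(t'-s)D(x_t,x_{t'})\dd t\dd t' .
\end{equation}
We shall also use the spread of one window and the running mean over a time $T$,
\[
G(s)=\frac1{h^2}\iint_{[s-h,s]^2}D(x_t,x_{t'})\dd t\dd t',\qquad \langle Y\rangle_s=\frac1T\int_{s-T}^sY(t)\dd t .
\]
The kernel does not depend on $\eps$ and belongs, near the origin, to one of two classes.

\begin{itemize}
\item[(K1)] \emph{Smooth:} $K$ is $C^\infty$ and $Q(x)=\partial_x\partial_z^\top K(x,z)|_{z=x}$ is positive definite. This includes the linear, polynomial and Gaussian kernels of~\cite{HKM}.
\item[(K2)] \emph{Cusp:} $D(x,z)=|x-z|^\nu(1+\cO(|x-z|))$ for some $\nu\in[1,2)$, after multiplying $K$ by a constant. This includes the Laplace kernel $e^{-|x-z|}$.
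\end{itemize}

In (K1), $\Phi$ is smooth and $\|\textnormal{D}\Phi(x)z\|_\cH^2=z^\top Q(x)z$~\cite[Sec.~4.3]{Steinwart}. We write $|z|_Q^2=z^\top Qz$ and $\|B\|_Q^2=\textnormal{tr}(B^\top QB)$ with $Q=Q(x_*(y))$. The model case of (K2) is $K_\nu(x,z)=|x|^\nu+|z|^\nu-|x-z|^\nu$, which is positive definite and has $D=|x-z|^\nu$. Its squared MMD is the energy distance~\cite{Sejdinovic}.

To define a warning, let $\mathcal{E}_\eps(y)$, for $y\le y_0/4$, be the time average of $\MMD^2$ while the slow variable falls from $2y$ to $y$. The \emph{gain} is the limit in probability
\[
\Gamma(y)=\lim_{\eps\to0}\mathcal{E}_\eps(y)/\mathcal{E}_\eps(y_0/4).
\]
The MMD \emph{warns} if $\Gamma(y)\to\infty$ as $y\to0$. It then exceeds any prescribed multiple of its baseline with a lead time that does not shrink with $\eps$. It is \emph{blind} if $\Gamma$ is bounded.

\section{Linearization and Scaling Laws}
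\label{sec:main}

\subsection{Freezing the Coefficients}

The following functions of $y$ will be used throughout:
\[
r=\frac\sigma{\sqrt a},\quad \ell=\frac{\eps v}b,\quad \mu=\frac\eps{ay},\quad N=\frac{ah}\eps,\quad
\theta=\min\Big\{\frac{bh}\eps,\frac\eps{bh}\Big\},\quad n=\sigma\sqrt{\frac\theta b}+\theta r .
\]
Here $r$ is the size of the fluctuations, $\ell$ is the lag behind the equilibrium, $N$ is the number of relaxation times in a window, and $n$ will bound the filtered noise. We let $\eps\to0$, with $\sigma$ and $h$ bounded below by a fixed power of $\eps$. We assume that for some fixed $\eta>0$
\begin{equation}
\label{eq:A}
\rho(y):=\frac Ty+\frac{h+\eps/a}T+\frac ra+\frac{r^2}{bvh+\sigma\sqrt{\eps/h}}\le\eps^\eta\qquad\text{on }[y_\eps,y_0].
\end{equation}
A time $s$ is \emph{admissible} if $y_s\le y_0/2$ and the slow variable has not yet passed $y_\eps$. Note that $\mu\le T/y$ and $\ell\lesssim\mu a$.

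Condition~\eqref{eq:A} reaches almost to the layer $y\lesssim y_c$ where $\mu\gtrsim1$ and the fluctuations cease to be quasi-stationary~\cite{BerglundGentz}. Indeed, let $y_c=\eps^{2/3}$ and $\sigma\le\eps^{1/2}$ in (B1), and $y_c=\eps^{1/2}$ and $\sigma\le\eps^{3/4}$ otherwise. For any small $\gamma>\eta$, substitution shows that~\eqref{eq:A} holds with
\begin{equation}
\label{eq:range}
T=\eps^{-\gamma}\max\{h,y_c\},\qquad y_\eps=\eps^{-2\gamma}\max\{h,y_c\}.
\end{equation}

An event is \emph{overwhelming} if its probability is $1-\cO(\eps^j)$ for every $j$. Put $L=\log(1/\eps)$. We write $Y\prec Y'$ if, for some $C$ and on an overwhelming event, $|Y|\le L^CY'$ holds simultaneously for all times and all values of $y$ under consideration.

Let $x_\eps=x_*+\eps A^{-1}u$ and $\xi_s=x_s-x_\eps(y_s)$. By~\eqref{eq:coeff}, $|x_\eps-x_*|\lesssim\ell$ and $|x_\eps'-x_*'|\lesssim\ell/y$. Taylor expansion gives
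\begin{equation}
\label{eq:taylor}
f(x,y)=A\xi+\eps u+\cO(|\xi|^2+\ell^2),\qquad x_\eps'(y)g(x,y)=u+\cO\big(v|\xi|+v\ell+\ell/y\big).
\end{equation}
Since $\eps v\lesssim\eps/y=\mu a$, we obtain
\begin{equation}
\label{eq:xi}
\eps\dd\xi=(A(y_s)\xi+R)\dd s+\sigma\sqrt\eps\,F\dd W,\qquad |R|\lesssim|\xi|^2+\mu a(|\xi|+\ell).
\end{equation}
The first lemma is a version of the concentration estimates of Berglund and Gentz~\cite{BerglundGentz}.

\begin{lemma}
\label{lem:tube}
Until $y_s$ reaches $y_\eps$, we have $\xi_s\prec(r+\ell)(y_s)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\xi^\top P\xi/(r+\ell)^2$, so that $\Lambda_0\lesssim1$. Stop when $\Lambda=L^2$ or $y=y_\eps$. Up to then $|\xi|\lesssim L\rho a=o(a)$. In particular $g$ stays below a negative constant and the stopping time is bounded. The $y$-dependence of $P$ and $r+\ell$ contributes $\cO(\Lambda/y)=\cO(\mu a\Lambda/\eps)$ to the drift of $\Lambda$. By~\eqref{eq:semigroup}, \eqref{eq:xi} and $\sigma^2\le a(r+\ell)^2$, this drift is at most $(a/\eps)(C-\Lambda)$, and the quadratic variation grows at rate at most $Ca\Lambda/\eps$. For small $c>0$ the drift of $e^{c\Lambda}$ is therefore at most $C'/\eps$. Hence $\Lambda$ reaches $L^2$ with probability $\cO(\eps^{-1}e^{-cL^2})$.
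\end{proof}

For each $y$ define the stationary OU process and its filtered version
\[
X_t=X_t^y=\frac\sigma{\sqrt\eps}\int_{-\infty}^te^{A(y)(t-t')/\eps}F\dd W_{t'},\qquad Z_t^y=\int w(t'-t)X^y_{t'}\dd t' .
\]
Integration by parts defines them pathwise for all $y$ at once, so we may insert a random $y$. By Kolmogorov's criterion, the $\frac14$-H\"older norm of $X$ in $(t,y)$, for bounded $t$ and $y\in[y_\eps,y_0]$, is $\cO(\eps^{-C})$ in every $L^p$, with $C$ independent of $p$. The functionals of $X$ used below are Lipschitz in the supremum norm, with constants growing polynomially in that norm and in $1/\eps$. An overwhelming estimate for them at each fixed $(t,y)$ therefore holds simultaneously for all $(t,y)$, by a union bound over a grid whose mesh is a large power of $\eps$. We use this without further comment.

For $|t-t'|\le2h$, Gaussian tail bounds give
\begin{equation}
\label{eq:gauss}
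X_t\prec r,\qquad X_t-X_{t'}\prec\sigma\sqrt{\frac h\eps}+\frac{bh}\eps r,\qquad \int_{t'}^tX\prec\frac{\eps r+\sigma\sqrt{\eps h}}b ,
\end{equation}
because the standard deviations are bounded by the right-hand sides. For the second bound, write the increment as $(e^{A\tau}-\Id)X_{t'}$, with $\tau=(t-t')/\eps\ge0$, plus a stochastic integral of variance $\cO(\sigma^2\tau)$. The critical block contributes $\cO(b\tau r)$ and the other block $\cO(\sigma\min\{1,\tau\})$. For the third bound use
\begin{equation}
\label{eq:poisson}
X\dd t=A^{-1}\big(\eps\dd X-\sigma\sqrt\eps\,F\dd W\big).
\end{equation}
The second bound for $h\le\eps/b$ and the third for $h\ge\eps/b$ show that $\|Z_t\|_{L^p}\le C_pn$.

\begin{lemma}
\label{lem:freeze}
Let $s$ be admissible, evaluate $A$, $u$, $X$ and all scales at $y=y_s$, and put $\rho_0=T/y+r/a$. On $I=[s-\frac32T,s]$ we have
\[
x_t=x_\eps(y)+u(t-s)+X_t+d_t+e_t,\qquad \dot d\prec\rho_0v,\quad e\prec\rho_0(r+\ell),\quad \eps\dot e\prec b\rho_0(r+\ell).
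\]
Moreover, for $t\in[s-T,s]$,
\begin{equation}
\label{eq:filter}
\int w(t'-t)x_{t'}\dd t'-\lambda hu-Z_t\prec\rho\,(hv+n).
\end{equation}
\end{lemma}

\begin{proof}
On $[s-2T,s]$ we have $|y_t-y|\lesssim T\le\rho y$, so the scales at $y_t$ and $y$ are comparable. Set $d_t=x_\eps(y_t)-x_\eps(y)-u(t-s)$, $e=\xi-X$ and $A_t=A(y_t)$. The bound on $\dot d$ follows from~\eqref{eq:coeff}, \eqref{eq:taylor} and Lemma~\ref{lem:tube}. The noise cancels in $e$, and
\[
\eps\dot e=Ae+(A_t-A)\xi+R,\qquad R\prec r^2+\mu a(r+\ell).
\]
As $|A_t-A|\lesssim aT/y$, the forcing is $\prec a\rho_0(r+\ell)$. Apply variation of constants from time $s-2T$ and use~\eqref{eq:semigroup}. On $I$ the initial value is damped by $\exp(-\eps^{-\eta}/2)$, and the bounds on $e$ and $\dot e$ follow.

In~\eqref{eq:filter} the term $d$ contributes $\prec\rho_0hv$. If $h\le\eps/b$, then the oscillation of $e$ over the two windows is $\prec(bh/\eps)\rho_0(r+\ell)=\rho_0(\theta r+hv)$, which suffices. If $h\ge\eps/b$, then $\ell\le hv$, and we write
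\[
e=\eps A_t^{-1}\dot e-M_tX-A_t^{-1}R,\qquad M_t=\Id-A_t^{-1}A .
\]
Average each term over one window. The derivative of $A_t^{-1}$ is $\cO(1/(by))$, so after integration by parts the first average is $\lesssim\theta\sup|e|\prec\rho_0(n+hv)$. Next, $|M_t|\lesssim T/y$ and $|\dot M_t|\lesssim1/y$. Integration by parts and the third bound in~\eqref{eq:gauss} show that the second average is $\prec\rho_0n$. The third is $\prec r^2/b+\mu ar/b+\mu\ell$. Here $r^2/b\le\rho(hv+n)$ by~\eqref{eq:A}, $\mu ar/b=(h/y)\theta r\le\rho n$, and $\mu\ell\le\rho hv$.
\end{proof}

Finally we need an averaging bound. Let $Y_t$ take values in a Hilbert space and depend only on the increments of $W$ in $[t-T_1,t]$. For an interval $I'$ of length at least $T_1$ and $p\ge2$,
\begin{equation}
\label{eq:average}
\Big\|\frac1{|I'|}\int_{I'}(Y_t-\E Y_t)\dd t\Big\|_{L^p}\le C_p\sqrt{\frac{T_1}{|I'|}}\;\sup_{t\in I'}\|Y_t\|_{L^p}.
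\end{equation}
To see this, cut $I'$ into blocks of length between $T_1$ and $2T_1$. Apply to the even and to the odd blocks the inequality $\|\sum\zeta_j\|_{L^p}^2\le C_p\sum\|\zeta_j\|_{L^p}^2$ for independent centred Hilbert-valued variables~\cite{Pinelis}. We shall use~\eqref{eq:average} for functionals of $X$ after restricting the integral defining $X_t$ to $[t-T_0,t]$, where $T_0=L^2\eps/a$. This changes $X_t$ by $\cO(re^{-L^2})$ in $L^p$, which is smaller than every power of $\eps$.

In particular, let $Y_t$ be a stationary functional of $X$ on $[t-Ch,t]$ with $\|Y_t\|_{L^p}\le C_pL^2Y_*$ for all $p$. Since $(Ch+T_0)/T\lesssim L^2\eps^\eta$, Markov's inequality with large $p$ gives, on an overwhelming event,
\begin{equation}
\label{eq:lln}
\langle Y\rangle_s=\E Y_0+\cO(\eps^{\eta/3}Y_*).
\end{equation}

\subsection{Smooth Kernels}

\begin{theorem}
\label{thm:smooth}
Assume \textnormal{(K1)} and~\eqref{eq:A}. On an overwhelming event, for all admissible $s$ and with $y=y_s$,
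\begin{align}
\MMD(s)&=|\lambda hu+Z^y_s|_Q+\cO\big(\eps^{\eta/3}(hv+n)\big),\label{eq:path}\\
\langle\MMD^2\rangle_s&=\lambda^2h^2|u|_Q^2+\Sigma(y)+\cO\big(\eps^{\eta/3}(hv+n)^2\big),\label{eq:mean}
\end{align}
where
\[
\Sigma(y)=\frac{\sigma^2}{2\pi}\int_\R\Psi(h\omega/\eps)\,\|(i\omega-A)^{-1}F\|_Q^2\dd\omega
\]
and the norm is extended to complex matrices by conjugate transposition. Wherever $N\ge\eps^{-\eta}$,
\begin{equation}
\label{eq:long}
\langle\MMD^2\rangle_s=\big(1+\cO(\eps^{\eta/3})\big)\Big(\lambda^2h^2|u|_Q^2+\frac{2\lambda\sigma^2\eps}h\|A^{-1}F\|_Q^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $t\in[s-T,s]$ and let $\Omega$ be the oscillation of $x$ on $[t-2h,t]$. Expanding $\Phi$ at $x_t$ gives
\[
\MMD(t)=\Big\|\textnormal{D}\Phi(x_t)\int w(t'-t)x_{t'}\dd t'\Big\|_\cH+\cO(\Omega^2).
\]
If $h\le\eps/b$, then Lemma~\ref{lem:freeze} and~\eqref{eq:gauss} give $\Omega\prec hv+n\lesssim\rho$. If $h\ge\eps/b$, they give $\Omega\prec hv+r$, and $r^2\le\rho(hv+n)$. In both cases $\Omega^2\prec\rho(hv+n)$. Also $x_t-x_*(y)\prec\rho$. Together with~\eqref{eq:filter} this yields
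\[
\MMD(t)-|\lambda hu+Z^y_t|_Q\prec\rho\,(hv+n),
\]
and hence~\eqref{eq:path}. For fixed $y$, the spectral representation of $X$ gives $\E|\lambda hu+Z_t^y|_Q^2=\lambda^2h^2|u|_Q^2+\Sigma(y)$. Thus~\eqref{eq:lln} proves~\eqref{eq:mean}.

If $N\ge\eps^{-\eta}$, then $n\asymp\sigma\sqrt{\eps/h}/b$ and $\theta r\asymp N^{-1/2}n$. By~\eqref{eq:poisson}, $Z_0$ equals $-\sigma\sqrt\eps A^{-1}F\int w\dd W$ up to $\cO(\theta r)$ in $L^2$. The squared $Q$-norm of this term has mean $2\lambda\sigma^2\eps h^{-1}\|A^{-1}F\|_Q^2\asymp n^2$, which gives~\eqref{eq:long}.
\end{proof}

So every smooth kernel acts as a linear one. For $\lambda=1$, the mean square of its MMD is a multiple of the Allan variance~\cite{Allan} in the norm $|\cdot|_Q$. We can now decide when it warns.

\begin{theorem}
\label{thm:criteria}
Assume \textnormal{(K1)}. Let $\sigma=\eps^\alpha$ and $h=\kappa\eps^\beta$, where $\alpha\ge\frac12$ and $\beta,\kappa>0$. The gain exists. The MMD warns in the following cases and is blind in all others.
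\begin{center}
\begin{tabular}{lll}
bifurcation & condition & gain\\ \hline
\textnormal{(B1)} & $\beta<1$ or $\beta\le2\alpha-1$ & $\Gamma\asymp y^{-1}$\\
\textnormal{(B2)}, moving & $(2\alpha+1)/3\le\beta<1$ & $\Gamma\asymp y^{-2}$\\
\textnormal{(B2)}, flat & $\beta<1$ & $\Gamma\asymp y^{-2}$\\
\textnormal{(B3)}, moving & $\beta=1$, $\Psi(\kappa\omega_0)\ne0$ and $\alpha\le1$ & $\Gamma\asymp y^{-1}$\\
\textnormal{(B3)}, flat & $\beta=1$ and $\Psi(\kappa\omega_0)\ne0$ & $\Gamma\asymp y^{-1}$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Take $y_\eps$ to be any positive constant and $T=\eps^{\beta'}$ with $0<\beta'<\min\{\beta,1\}$. The last term of $\rho$ is $\cO(\sigma\sqrt{h/\eps})=\cO(\sqrt h)$, so~\eqref{eq:A} holds for some $\eta$. Substitute $z=h\omega/\eps$ in $\Sigma$ and use dominated convergence. Locally uniformly in $y>0$, we find $\Sigma=\eps^{2\alpha+|1-\beta|}(\Sigma_0+o(1))\asymp n^2$, where
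\[
\Sigma_0(y)=\begin{cases}
2\lambda\kappa^{-1}\|A^{-1}F\|_Q^2,&\beta<1,\\[2pt]
\frac1{2\pi}\int\Psi(\kappa\omega)\|(i\omega-A)^{-1}F\|_Q^2\dd\omega,&\beta=1,\\[2pt]
\frac\kappa{2\pi}\|F\|_Q^2\int\Psi(z)z^{-2}\dd z,&\beta>1 .
\end{cases}
\]
Cut the period defining $\mathcal{E}_\eps(y)$ into pieces of length $T$ and apply~\eqref{eq:mean}. The leftover piece has relative weight $\cO(T)$. Hence $\mathcal{E}_\eps(y)$ is $1+o(1)$ times the average over $[y,2y]$, with weight $1/|g(x_*(\cdot),\cdot)|$, of
\begin{equation}
\label{eq:two}
\eps^{2\beta}\lambda^2\kappa^2|u|_Q^2+\eps^{2\alpha+|1-\beta|}\Sigma_0 .
\end{equation}
So $\Gamma$ exists. It is determined by the nonzero term with the smaller exponent, or by both terms if the exponents agree.

The factor $|u|_Q^2$ is of order $1/y$ in (B1) and bounded otherwise. If $\beta<1$, then $\Sigma_0\asymp b^{-2}$. If $\beta>1$, then $\Sigma_0$ is bounded. For $\beta=1$, the block form of $A$ gives
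\[
\|(i\omega-A)^{-1}F\|_Q^2\asymp\sum_\pm\frac1{a^2+(\omega\pm\omega_*)^2}.
\]
As $\Psi(z)/z^2$ is integrable, $\Sigma_0$ is bounded in (B1) and (B2). In (B3) we get $\Sigma_0\asymp1/a$ if $\Psi(\kappa\omega_0)\ne0$. Otherwise $\Psi(\kappa\omega)\lesssim(|\omega|-\omega_0)^2\lesssim(|\omega|-\omega_*)^2+a^2$, and $\Sigma_0$ is bounded.

It remains to compare the exponents in~\eqref{eq:two}. For $\beta\le1$ the second is at most the first exactly when $3\beta\ge2\alpha+1$. For $\beta\ge1$ the first is at most the second exactly when $\beta\le2\alpha-1$. This gives the table.
\end{proof}

The conditions for (B2) and (B3) exclude each other, so no smooth kernel serves both with one window. The failure at a Hopf point can persist almost to the bifurcation. For $h=\sqrt\eps$ and $\sigma\le\eps^{3/4}$, formulas~\eqref{eq:range} and~\eqref{eq:long} show that $\langle\MMD^2\rangle$ stays within constant factors of its baseline down to $y=\eps^{1/2-2\gamma}$. Over the same range the variance $r^2$ grows by a factor of order $\eps^{-1/2+2\gamma}$.

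\subsection{Kernels with a Cusp}

Let $U_\tau=X_{\eps\tau}/\sigma$, so that $U$ is the stationary OU process with drift matrix $A(y)$ and noise matrix $F$. With an independent copy $U'$ of $U_0$, define
\[
G_0(y)=\E|U_0-U'|^\nu,\qquad \varphi(\tau)=G_0-\E|U_0-U_\tau|^\nu,\qquad J(y)=\int_0^\infty\varphi(\tau)\dd\tau .
\]
Thus $J$ is the integrated autocovariance of the feature process of $K_\nu$. Such terms are known from degenerate $V$-statistics of stationary dependent data~\cite{Leucht}. We show that this term governs the nonlinear, non-stationary system and find its behaviour at the bifurcation.

\begin{theorem}
\label{thm:cusp}
Assume \textnormal{(K2)}, \eqref{eq:A} and
\begin{equation}
\label{eq:B}
\frac1N+N\Big(\frac Ty+\frac ra+\frac{h^2v^2}{r^2}\Big)\le\eps^\eta\qquad\text{on }[y_\eps,y_0].
\end{equation}
On an overwhelming event, for all admissible $s$ and with $y=y_s$,
\begin{equation}
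\label{eq:cusp}
\langle\MMD^2\rangle_s=\big(1+\cO(\eps^{\eta/3})\big)\frac{4\lambda\sigma^\nu\eps}hJ(y),\qquad
\langle G\rangle_s=\big(1+\cO(\eps^{\eta/3})\big)\sigma^\nu G_0(y).
\end{equation}
Moreover $G_0\asymp a^{-\nu/2}$, and $aJ/G_0\to c_\nu>0$ as $y\to0$, where
\begin{equation}
\label{eq:c}
c_\nu=\begin{cases}
\displaystyle\int_0^\infty\big[1-(1-e^{-t})^{\nu/2}\big]\dd t&\text{in \textnormal{(B1)} and \textnormal{(B2)}},\\[8pt]
\displaystyle\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}\big[1-(1-e^{-t}\cos\vartheta)^{\nu/2}\big]\dd\vartheta\dd t&\text{in \textnormal{(B3)}}.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the constant.} Let $B=S^{-1}AS$, and let $V$ be the covariance of $S^{-1}U_0$. It is the integral over $\tau>0$ of $e^{B\tau}(S^{-1}F)(S^{-1}F)^\top e^{B^\top\tau}$. All blocks of $V$ except the critical one are bounded. In (B3) the rotation averages the critical block to a multiple of the identity, up to a bounded term. Hence $aV\to\gamma_0\Pi$, where $\gamma_0>0$ and $\Pi$ is the projection onto the critical coordinates. In particular $G_0\asymp a^{-\nu/2}$. Uniformly in $\tau\ge0$,
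\[
a\,\textnormal{Cov}\big(S^{-1}(U_\tau-U_0)\big)=a\big(2V-e^{B\tau}V-Ve^{B^\top\tau}\big)=2\gamma_0(1-e^{-a\tau}\cos\omega_*\tau)\Pi+o(1).
\]
The $\nu$-th absolute moment of a centred Gaussian vector is continuous and homogeneous of degree $\nu/2$ in the covariance. Therefore $\varphi(\tau)/G_0=1-(1-e^{-a\tau}\cos\omega_*\tau)^{\nu/2}+o(1)$.

Take $U'$ independent of the whole process $U$. The vector $U_\tau+e^{A\tau}(U'-U_0)$ has the stationary law and is independent of $U_0$. Comparing it with $U_\tau$ by means of
\begin{equation}
\label{eq:lip}
\big||z|^\nu-|z'|^\nu\big|\le\nu|z-z'|(|z|+|z'|)^{\nu-1}
\end{equation}
gives
\begin{equation}
\label{eq:phi}
|\varphi(\tau)|\lesssim a^{-\nu/2}e^{-a\tau}.
\end{equation}
Substitute $t=a\tau$ in $J$. Dominated convergence, and in (B3) averaging over the fast phase $\omega_*t/a$, give~\eqref{eq:c}. The first integral is clearly positive. The second is positive by Jensen's inequality, since $z^{\nu/2}$ is strictly concave. As $y_0$ is small, it follows that $\sigma^\nu\eps J/h\asymp r^\nu/N$.

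\emph{Step 2: reduction to a Gaussian path.} By~\eqref{eq:B} we have $\ell\le hv\le r$ and $r\le\rho_0\le\eps^\eta/N$. By Lemma~\ref{lem:freeze}, the oscillation of $x$ over two windows is $\prec r$. Replacing $K$ by $K_\nu$ thus changes~\eqref{eq:double} by $\prec r^{\nu+1}\le\eps^\eta r^\nu/N$. The MMD for $K_\nu$ is invariant under translations of the path, and its feature map satisfies $\|\Phi_\nu(x)-\Phi_\nu(z)\|^2=2|x-z|^\nu$. Over the two windows, $x$ differs from a translate of the path $t'\mapsto ut'+X_{t'}$ by $\prec\rho_0r$. Let $Y_t$ be the squared MMD of this last path for $K_\nu$. Then the MMD of $x$ for $K_\nu$ differs from $Y_t^{1/2}$ by
\[
\prec(\eps^\eta r/N)^{\nu/2}\le\eps^{\eta/2}(r^\nu/N)^{1/2}.
\]
By Minkowski's inequality it suffices to prove the first formula in~\eqref{eq:cusp} for $\langle Y\rangle_s$. For fixed $y$ the process $Y$ is stationary.

\emph{Step 3: the mean.} Put $\Delta=X_t-X_{t'}$ and $z=u(t-t')$, so that $\E Y_0=-\iint w(t)w(t')\,\E|\Delta+z|^\nu$. As $\Delta$ is symmetric, convexity of $|\cdot|^\nu$ and concavity of the power $\nu/2$ give
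\[
0\le\E|\Delta+z|^\nu-\E|\Delta|^\nu\le\E\big[(|\Delta|^2+|z|^2)^{\nu/2}-|\Delta|^\nu\big]\le\E\min\{|z|^\nu,|z|^2|\Delta|^{\nu-2}\}.
\]
Here $|z|\lesssim hv\le\eps^{\eta/2}r$. The pairs with $|t-t'|\le C\eps/a$ have weight $\cO(1/N)$, so their total contribution to this difference is $\cO(\eps^{\eta/2}r^\nu/N)$. For the other pairs and large $C$, some coordinate of $\Delta$ has standard deviation of order $r$, and hence density $\cO(1/r)$. If $v\neq0$, split the expectation where the modulus of this coordinate equals $hv$ and $r$. This bounds it by $CL(hv)^2r^{\nu-2}\lesssim L\eps^\eta r^\nu/N$. We may therefore set $z=0$.

Now use $\int w=0$, the expansion $\int w(t)w(t+t'')\dd t=2\lambda/h+\cO(|t''|/h^2)$ and~\eqref{eq:phi}:
\[
-\iint w(t)w(t')\,\E|\Delta|^\nu=\sigma^\nu\iint w(t)w(t')\,\varphi\Big(\frac{|t-t'|}\eps\Big)=\frac{4\lambda\sigma^\nu\eps}hJ+\cO\Big(\frac{r^\nu}{N^2}\Big).
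\]

\emph{Step 4: concentration.} We have $Y_0=\|\Xi\|^2$ with $\Xi=\int w(t)\Phi_\nu(ut+X_t)\dd t$. Applying~\eqref{eq:average} to each window, with $T_1=T_0$, gives $\|\Xi-\E\Xi\|_{L^p}\le C_pLN^{-1/2}r^{\nu/2}$. By Step 3, $\|\E\Xi\|^2\le\E Y_0\lesssim r^\nu/N$. Hence~\eqref{eq:lln} applies with $Y_*=r^\nu/N$, and the first formula in~\eqref{eq:cusp} follows.

For the second formula, replace $D(x_t,x_{t'})$ by $|X_t-X_{t'}|^\nu$ in $G$. By~\eqref{eq:lip} the error is $\prec r^\nu(\rho_0+hv/r)\lesssim\eps^{\eta/2}r^\nu$. By~\eqref{eq:phi} the resulting functional has mean $\sigma^\nu G_0+\cO(r^\nu/N)$. Apply~\eqref{eq:lln} with $Y_*=r^\nu$.
\end{proof}

Dividing the two formulas gives an indicator that is computed from the data alone:
\begin{equation}
\label{eq:ratio}
\frac{\langle\MMD^2\rangle_s}{\langle G\rangle_s}=\big(4\lambda c_\nu+o(1)\big)\frac{\eps}{a(y_s)h}\qquad\text{as }\eps\to0\text{ and }y_s\to0 .
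\end{equation}
It measures the relaxation time $\eps/a$ in units of the window. The constant depends only on $\lambda$, on $\nu$ and on whether the critical eigenvalue is real. It does not depend on $\sigma$, $F$, $m$ or the nonlinearity. The Hopf constant in~\eqref{eq:c} vanishes at $\nu=2$, in agreement with the blindness of smooth kernels.

The last term in~\eqref{eq:B} requires the noise to dominate the motion of the equilibrium. This requirement can be removed by the classical device of differencing. Put
\[
x^{(k)}_t=\sum_{j=0}^k(-1)^j\binom kjx_{t-3jh}.
\]

\begin{theorem}
\label{thm:all}
Assume \textnormal{(K2)}. Let $\sigma=\eps^\alpha$ with $\alpha\ge\frac12$, and $h=\kappa\eps^\beta$. In each of the cases \textnormal{(B1)--(B3)}:
\begin{itemize}
\item[\textnormal{(i)}] if $(2\alpha+1)/3<\beta<1$, then the MMD of $x$ warns;
\item[\textnormal{(ii)}] if $\frac12<\beta<1$ and $k\ge2\alpha+1$ is an integer, then the MMD of $x^{(k)}$ warns.
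\end{itemize}
In both parts $\Gamma\asymp a^{-1-\nu/2}$, and~\eqref{eq:ratio} holds when first $\eps\to0$ and then $y_s\to0$.
\end{theorem}

\begin{proof}
Let $y_\eps$ be any positive constant, on which the estimates may now depend. Let $T=\eps^{\beta-\gamma}$ with small $\gamma>0$. Then~\eqref{eq:A} holds. The four terms of~\eqref{eq:B} are at most of order
\[
\eps^{1-\beta},\qquad\eps^{2\beta-1-\gamma},\qquad\eps^{\alpha+\beta-1},\qquad\eps^{3\beta-1-2\alpha}.
\]
In (i) all four exponents are positive. Theorem~\ref{thm:cusp} applies, and the gain is found as in the proof of Theorem~\ref{thm:criteria}.

In (ii) the first three exponents are positive. On $[y_\eps,y_0]$ the matrix $A^{-1}$ is bounded. Solving the invariance equation to a sufficiently high finite order in $\eps$ gives a function $\hat x(y)=x_*(y)+\cO(\eps)$, with derivatives bounded uniformly in $\eps$, such that
\[
f(\hat x,y)-\eps\hat x'g(\hat x,y)=\cO(\sigma^2).
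\]
Then $\hat\xi=x-\hat x(y)$ solves the equation in~\eqref{eq:xi} with $|R|\lesssim(|\hat\xi|+\eps)|\hat\xi|+\sigma^2$, and $\hat\xi\prec\sigma+\eps$ by Lemma~\ref{lem:tube}. Freeze at an admissible $s$ and set $e=\hat\xi-X$. On $[s-2T,s]$ we get $\eps\dot e-Ae\prec(T+\sigma)(|e|+\sigma)$. Variation of constants and Gronwall's inequality give $e\prec\sigma(T+\sigma)$ on $I=[s-\frac32T,s]$, and so $\hat\xi\prec\sigma$ there.

Let $\bar y$ solve $\dot{\bar y}=g(\hat x(\bar y),\bar y)$ with $\bar y_s=y_s$. Then $y_t-\bar y_t\prec\sigma T$ on $I$, whence
\[
x_t-\hat x(\bar y_t)-X_t\prec\sigma(T+\sigma).
\]
The function $t\mapsto\hat x(\bar y_t)$ has a bounded $k$-th derivative. Its $k$-th difference is $\cO(h^k)=\cO(\sigma h)$, because $(k-1)\beta\ge\alpha$. Therefore $x^{(k)}-X^{(k)}\prec\sigma(T+\sigma)$ on $[s-T-2h,s]$. This is the accuracy $\rho_0r$ used in Step 2 above, now with $u=0$.

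After the memory of $X$ is truncated at $T_0<h$, the $k+1$ shifted copies that make up $X^{(k)}$ are independent on any interval of length $2h$. On such an interval $X^{(k)}$ thus has the law of $\binom{2k}k^{1/2}X$. Steps 2--4 now give~\eqref{eq:cusp} for $x^{(k)}$, with both right-hand sides multiplied by $\binom{2k}k^{\nu/2}$. This factor cancels in $\Gamma$ and in~\eqref{eq:ratio}.
\end{proof}

The conditions in Theorem~\ref{thm:all} are sufficient, and we do not claim that they are necessary. The results do not cover noise in the slow equation, state-dependent noise, or the layer $y\lesssim y_c$.

\section{Time Series and Model Problems}
\label{sec:models}

\subsection{Sampled Data}

Suppose that each window is sampled at $M$ equidistant points, with a step $\Delta s=h/M\le\eps$ that is a power of $\eps$. Within one step the path moves by $\prec(\Delta s/\eps)^{1/2}$. For both kernel classes $\Phi$ is $\frac12$-H\"older near the origin. Hence the MMD of the sampled windows differs from $\MMD(s)$ by $\prec(\Delta s/\eps)^{1/4}$. Dropping the diagonal terms, as in the estimator of~\cite{Gretton} used in~\cite{HKM}, changes its square by $\cO(1/M)$. All statements about $\MMD^2$ therefore hold for that estimator if $\Delta s$ is a sufficiently high power of $\eps$. Although the estimator is unbiased for independent samples, it retains the terms $\Sigma$ and $J$, which come from serial dependence.

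\subsection{A van der Pol Oscillator and a Pitchfork}

Consider the oscillator of~\cite{HKM} without slow noise, that is, $f=y-\frac{27}4x^2(x+1)$, $g=-\frac12-x$ and $F=1$. It has a fold at the origin, with
\[
a=\tfrac{27}4x_*(3x_*+2)\sim\sqrt{27y},\qquad u=-(\tfrac12+x_*)/a .
\]
The kernel $(1+xz)^2$ has $Q=2+4x_*^2$. Where~\eqref{eq:long} applies, it reads
\[
\langle\MMD^2\rangle=(1+o(1))\,\frac{2+4x_*^2}{a^2}\Big(\lambda^2h^2\big(\tfrac12+x_*\big)^2+\frac{2\lambda\sigma^2\eps}h\Big).
\]
Drift and sampling error are amplified by the same factor $a^{-2}\sim1/(27y)$. The reciprocal of $\langle\MMD^2\rangle$ thus tends to zero linearly in $y$, whichever of the two dominates.

For the Laplace kernel and one fast variable we have exactly $G_0=\sqrt{2/(\pi a)}$ and $aJ/G_0=c_1=2(1-\ln2)$. Under~\eqref{eq:A} and~\eqref{eq:B}, the recovery rate is therefore
\[
\frac a\eps=\big(1+\cO(\eps^{\eta/3})\big)\,\frac{8(1-\ln2)\lambda}h\,\frac{\langle G\rangle}{\langle\MMD^2\rangle}.
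\]

Finally, take the pitchfork $f=-xy-x^3$, $g=-1$, $F=1$ with $\sigma\le\sqrt\eps$. The frozen Gaussian laws compared in~\cite{HKM} have equal means, so their MMD is zero for the linear kernel. For any smooth kernel its square is $\cO(\sigma^4h^2/y^4)$, the squared difference of the variances. Along a sample path, \eqref{eq:long} gives instead
\[
\langle\MMD^2\rangle=(1+o(1))\,\frac{2\lambda Q(0)\sigma^2\eps}{hy^2}.
\]
The ratio of the first quantity to the second is $\cO(\sigma^2h^3/(\eps y^2))$ and tends to zero. At leading order the warning comes entirely from the sampling error, and the linear kernel already provides it.

\end{document}
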